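\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\clo}{\overline{\Omega}}
\newcommand{\wb}{\overline{w}}
\newcommand{\uh}{\hat{u}}
\newcommand{\vh}{\hat{v}}
\newcommand{\wh}{\hat{w}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\wtp}{W^{2,p}(\Omega)}
\newcommand{\pf}{\noindent {\em Proof.}~~}
\newcommand{\qed}{\hfill $\Box$ \medskip}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}
\title{A short proof of convergence for competition-diffusion systems with inhomogeneous Dirichlet data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two competing species with the same diffusion rate and prescribed densities on the boundary. Crooks, Dancer and Hilhorst proved that, when competition is strong enough, every non-negative solution converges to a stationary state, provided that the segregated limit problem has non-trivial boundary data and only non-degenerate stationary solutions. We give a short proof of their theorem under the original hypotheses. The main point is that the distance between a solution and a time translate of it, sampled at integer times, is eventually a convex sequence. No blow-up analysis is needed, and the proof also gives an exponential rate of convergence that is independent of the competition parameter.
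\end{abstract}

\section{Introduction}

This paper concerns the behaviour as $t\to\infty$ of non-negative solutions of
\begin{equation}\label{introsyst}
\begin{array}{ll}
u_t=\Delta u+f(u)-kuv & \mbox{in } \Omega,\\
v_t=\Delta v+g(v)-\alpha kuv & \mbox{in } \Omega,
\end{array}
\end{equation}
when $u=m_1\ge0$ and $v=m_2\ge 0$ are prescribed on the boundary of a bounded domain $\Omega\subset\R^N$. The unknowns are the densities of two species, $f$ and $g$ are growth terms of logistic type, $\alpha>0$ is fixed, and the competition rate $k$ is large. As $k\to\infty$ the species segregate, and the stationary limit problem for $w=\alpha u-v$ is
\begin{equation}\label{introlimit}
\begin{array}{ll}
-\Delta w=h(w):=\alpha f(\alpha^{-1}w^+)-g(w^-) & \mbox{in } \Omega,\\
w=\alpha m_1-m_2 & \mbox{on } \partial\Omega.
\end{array}
\end{equation}
Here $w^\pm=\max\{\pm w,0\}$. (In \cite{CDH}, $w^-$ has the opposite sign.)

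Crooks, Dancer and Hilhorst \cite[Thm 4.4]{CDH} proved the following. Suppose that $\alpha m_1-m_2\not\equiv0$ on $\partial\Omega$ and that every solution of (\ref{introlimit}) is non-degenerate. Then there is $k_0$, independent of the initial data, such that for $k\ge k_0$ each non-negative solution of (\ref{introsyst}) converges to a stationary one. Our purpose is to give a simpler proof of this result, which appears below as Theorem \ref{main}.

We make two comments on the statement. First, nothing is lost relative to \cite{CDH}. The functions $f$ and $g$ are only $C^1$, the boundary data may depend on $k$ and need not be segregated, and convergence holds in $\wtp$. Second, we obtain slightly more: the convergence in $L^2(\Omega)$ is exponential, with an exponent that depends neither on $k$ nor on the solution.

The proof in \cite{CDH} adapts that of Dancer and Zhang \cite{DZ} for Neumann conditions, and has four stages. Pointwise segregation is obtained by blow-up and by Liouville theorems in the whole space and in a half-space. An energy argument then traps $w$ near one solution of (\ref{introlimit}). A second blow-up, for the system satisfied by $(u_t,v_t)$, shows that the $\omega$-limit set consists of stationary solutions. Finally, these are shown to be isolated by inverting the linearised system as in \cite{DG}.

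Our proof has two steps, and the only information on segregation that they need comes from multiplying one equation by a test function (Section 2). In Section 3 we show that $w_t$ is eventually small, because the energy cannot cross a non-critical level upwards. In Section 4 we show that the distance $q(t)$ between two nearby, slowly moving solutions satisfies
\begin{equation}\label{introconvex}
(2+\delta)\,q(t+1)\le q(t)+q(t+2),
\end{equation}
with $\delta>0$ independent of $k$. A bounded non-negative sequence with this property decays geometrically, so the theorem follows on comparing a solution with its own time translates. Thus the two blow-ups, the Liouville theorems, the $\omega$-limit set and the invertibility result are all dispensed with. Section 5 notes that (\ref{introconvex}) also gives local uniqueness of stationary solutions.

Several ingredients are borrowed. From \cite{DZ,CDH} we keep the energy of the limit problem, the use of Kato's inequality to get bounds independent of $k$, and the passage to the linearised limit equation. The test-function estimate is used in \cite{CDHMN}. Wang and Zhang \cite{WZ} used the subsolution property of the distance between two solutions to prove uniqueness for competing systems. The argument with a non-critical level is familiar from the theory of chain recurrence (see \cite[Prop 6.4]{Benaim}). Deriving decay from a three-interval inequality proved by compactness is a well-known method of Simon \cite{Simon}. Our contribution is the inequality (\ref{introconvex}), uniform in $k$, and the observation that it needs only segregation in the mean.

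Among later works, Dancer, Wang and Zhang \cite{DWZ} prove a convergence theorem for many species, with the help of an analysis of the limiting moving boundary problem. Lai and Velichkov \cite{LV} prove exponential convergence for the segregated limit system when the Lipschitz constants of the growth terms lie below the first Dirichlet eigenvalue, in which case the stationary state is unique. Here $k$ is finite, and there may be several stationary states, some of them unstable.

\section{Setting of the problem and a compactness lemma}

Let $\Omega\subset\R^N$ be a bounded connected open set of class $C^{2,\mu}$, where $0<\mu<1$. We write $Q_T=\Omega\times(0,T)$, and $\|\cdot\|$ for the norm of $L^2(\Omega)$. For $k\in\N$ we study
$$
(P_k)\quad\left\{\begin{array}{ll}
u_t=\Delta u+f(u)-kuv & \mbox{in } \Omega\times(0,\infty),\\
v_t=\Delta v+g(v)-\alpha kuv & \mbox{in } \Omega\times(0,\infty),\\
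u=m_1^k,\quad v=m_2^k & \mbox{on } \partial\Omega\times(0,\infty),
\end{array}\right.
$$
under the following standing hypotheses, which are those of \cite{CDH}.
\begin{description}
\item[(a)] $f,g\in C^1([0,\infty))$ vanish at $0$ and are negative on $(1,\infty)$.
\item[(b1)] The functions $m_1^k,m_2^k\ge0$ form a bounded set in $\wtp$, where $N<p<\infty$.
\item[(b2)] For $i=1,2$ there is $m_i\in\wtp$ such that $m_i^k\to m_i$ in $C^{1,\lambda'}(\clo)$ whenever $0<\lambda'<\lambda:=1-N/p$. Moreover $\alpha m_1-m_2\not\equiv0$ on $\partial\Omega$.
\end{description}
A {\em solution} of $(P_k)$ is a pair of non-negative functions in $C(\clo\times[0,\infty))\cap C^{2,1}(\Omega\times(0,\infty))$ satisfying these equations, with arbitrary initial values. We denote by $\ms$ the set of solutions of (\ref{introlimit}) in $\wtp$.

Besides the maximum principle, elliptic regularity \cite{GT} and basic properties of the heat semigroup, we use three classical facts about linear equations. Fix $0<\sigma<\min\{\lambda,\mu\}$.
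\begin{description}
\item[(F1)] {\em Parabolic estimates} \cite[Chp IV and Lem II.3.3]{LSU}. Let $y\in C(\clo\times[-1,T])$ be a classical solution of $y_t-\Delta y=F$ that vanishes on $\partial\Omega\times[-1,T]$. Then
\begin{align*}
\|y\|_{W^{2,1}_2(Q_T)}+\|y\|_{C^{1+\sigma,(1+\sigma)/2}(\overline{Q}_T)}&\le C(\|y\|_{L^\infty}+\|F\|_{L^\infty}),\\
\|y\|_{C^{2+\sigma,1+\sigma/2}(\overline{Q}_T)}&\le C(\|y\|_{L^\infty}+\|F\|_{C^{\sigma,\sigma/2}}),
\end{align*}
where the norms on the right are taken over $\clo\times[-1,T]$ and $C=C(\Omega,T,\sigma)$.
\item[(F2)] {\em Kato's inequality} ({\em cf.} \cite{Kato}). If $y\in C^{2,1}$, then $(\partial_t-\Delta)|y|\le \mathrm{sign}(y)\,(\partial_t-\Delta)y$ in the sense of distributions. (Apply $\partial_t-\Delta$ to $\sqrt{y^2+\epsilon}$ and let $\epsilon\to0$.)
\item[(F3)] {\em Zero sets} \cite{CF,HS}. If $V\in L^\infty(\Omega)$ and $y\in C^2(\Omega)$ is a non-trivial solution of $\Delta y+Vy=0$, then $\{y=0\}$ has measure zero.
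\end{description}

As in \cite{CDH}, the last fact is needed even to state the non-degeneracy hypothesis. It applies to each $\wb\in\ms$, because $h$ is locally Lipschitz, $h(0)=0$, and $\wb\not\equiv0$ by {\bf (b2)}. Hence $\wb\ne0$ almost everywhere. Since $h$ is $C^1$ away from $0$, the function $h'(\wb)$ is a well-defined element of $L^\infty(\Omega)$.

\begin{definition}\label{defnondegen}
We call $\wb\in\ms$ {\em non-degenerate} if the equation $\Delta z+h'(\wb)z=0$ has no non-trivial solution $z\in\wtp$ vanishing on $\partial\Omega$.
\end{definition}

By elliptic regularity, this says that $0$ is not an eigenvalue of the operator $\Delta+h'(\wb)$ with domain $H^2(\Omega)\cap H^1_0(\Omega)$. This operator is self-adjoint in $L^2(\Omega)$, is bounded above, and has compact resolvent.

\medskip
We make two reductions. First, replace $u$, $m_1^k$, $m_1$ and $f$ by $\alpha u$, $\alpha m_1^k$, $\alpha m_1$ and $\alpha f(\cdot/\alpha)$. This leaves $h$ and $\ms$ unchanged. From now on, therefore, {\em both competition terms equal $kuv$}, the function $f$ is negative on $(\alpha,\infty)$, and
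$$
w=u-v,\qquad h(w)=f(w^+)-g(w^-).
$$

Second, fix $M>\max\{1,\alpha,\sup_{i,k}\|m_i^k\|_{L^\infty}\}$. Given a solution of $(P_k)$, solve $\dot y=f(y)$ with $y(0)>\max\{M,\|u(0)\|_{L^\infty}\}$. Then $y$ decreases to $M$ in finite time. Since $u_t-\Delta u\le f(u)$, the comparison principle gives $u\le y$ up to that time and $u\le M$ afterwards. The same argument applies to $v$. Call a solution {\em admissible} if it is defined for $t\ge-1$ and satisfies $0\le u,v\le M$ there. We have shown that {\em every solution becomes admissible after a translation in time}. Forward translates of admissible solutions are again admissible.

Let $L>0$ be a bound for $|f'|$ and $|g'|$ on $[0,M]$. For an admissible solution we have
\begin{equation}\label{min}
0\le u-w^+=v-w^-=\min\{u,v\}\le\sqrt{uv},
\end{equation}
and so, on subtracting the two equations,
\begin{equation}\label{weq}
w_t-\Delta w=f(u)-g(v)=h(w)+R,\qquad\mbox{where } R^2\le4L^2uv.
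\end{equation}
Let $\epsilon_k$ be the supremum of $4L^2\iint_{Q_1}uv$ over all admissible solutions of $(P_k)$.

\begin{lemma}\label{compact}
$(i)$ $\epsilon_k\to0$ as $k\to\infty$.

\noindent $(ii)$ Let $T\in\N$. For admissible solutions, $w$ is bounded in $C^{1+\sigma,(1+\sigma)/2}(\overline{Q}_T)$, independently of $k$ and of the solution.

\noindent $(iii)$ Let $(u_j,v_j)$ be admissible solutions of $(P_{k_j})$, where $k_j\to\infty$, and suppose that $\partial_tw_j\to0$ in $L^2(Q_T)$. Then a subsequence of $w_j$ converges in $C([0,T];C^1(\clo))$ to a time-independent function $\wb\in\ms$.
\end{lemma}

\pf $(i)$ Let $\phi\in C_c^\infty(\Omega)$ with $0\le\phi\le1$. The equation for $u$ gives
$$
k\iint_{Q_1}uv\phi=\iint_{Q_1}\bigl(u\Delta\phi+f(u)\phi\bigr)+\int_\Omega\bigl(u(0)-u(1)\bigr)\phi\le C_\phi .
$$
Hence $\iint_{Q_1}uv\le C_\phi/k+M^2\int_\Omega(1-\phi)$, and the last term can be made arbitrarily small.

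$(ii)$ Let $\psi_i^k$ be the harmonic function equal to $m_i^k$ on $\partial\Omega$. By {\bf (b1)}, these functions are bounded in $\wtp$, and hence in $C^{1,\sigma}(\clo)$. Now apply {\bf (F1)} to $y=w-\psi_1^k+\psi_2^k$, for which $|F|=|f(u)-g(v)|\le2LM$.

$(iii)$ By $(ii)$ a subsequence converges, and its limit $\wb$ is independent of $t$. By $(i)$, applied on each unit time interval, the remainder in (\ref{weq}) tends to zero in $L^2(Q_T)$. Thus $\Delta\wb+h(\wb)=0$ weakly, and $\wb=m_1-m_2$ on $\partial\Omega$ by {\bf (b2)}. Elliptic regularity gives $\wb\in\ms$. \qed

\section{Long-time behaviour (1) : smallness of the dissipation}

Let $H$ be a primitive of $h$, and define the energy
$$
\me(w)=\int_\Omega\bigl(|\nabla w|^2-2H(w)\bigr).
$$
The next lemma ensures that its set of critical values, $\me(\ms)$, contains no interval.

\begin{lemma}\label{countable}
If every element of $\ms$ is non-degenerate, then $\ms$ is at most countable.
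\end{lemma}

\pf Since $C(\clo)$ is separable, it suffices to show that each $\wb\in\ms$ is isolated in $\ms$ for the uniform norm. Suppose that $w_j\in\ms\setminus\{\wb\}$ and $w_j\to\wb$ uniformly. Then $z_j=(w_j-\wb)/\|w_j-\wb\|$ lies in $H_0^1(\Omega)$ and satisfies $\Delta z_j+V_jz_j=0$, where the difference quotients $V_j$ of $h$ are uniformly bounded and converge to $h'(\wb)$ wherever $\wb\ne0$. So $z_j$ is bounded in $H^1_0(\Omega)$. A subsequence converges, weakly in $H_0^1(\Omega)$ and strongly in $L^2(\Omega)$, to a solution of $\Delta z+h'(\wb)z=0$ with $\|z\|=1$. This contradicts non-degeneracy. \qed

\begin{theorem}\label{slow}
Suppose that every element of $\ms$ is non-degenerate, and let $\eta>0$. Then there is $k_1$ such that every admissible solution of $(P_k)$ with $k\ge k_1$ satisfies
$$
\limsup_{n\to\infty}\int_n^{n+1}\|w_t\|^2\,dt<\eta .
$$
\end{theorem}

\pf For integers $n\ge0$ put $e_n=\me(w(n))$ and $D_n=\int_n^{n+1}\|w_t\|^2dt$. By Lemma \ref{compact}$(ii)$, the numbers $e_n$ are bounded independently of $n$, $k$ and the solution. The function $w-\psi_1^k+\psi_2^k$ vanishes on $\partial\Omega$ and lies in $W_2^{2,1}(Q_T)$ for every $T$. So $\me(w(t))$ is locally absolutely continuous, and (\ref{weq}) gives
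$$
\frac{d}{dt}\me(w)=-2\int_\Omega(w_t-R)\,w_t\le-\|w_t\|^2+\|R\|^2 .
$$
Integrating, we find
\begin{equation}\label{energy}
D_n+e_{n+1}-e_n\le\epsilon_k .
\end{equation}

If the theorem is false, there are $k_j\to\infty$ and admissible solutions $(u_j,v_j)$ of $(P_{k_j})$ with $\limsup_nD^j_n\ge\eta$. By (\ref{energy}), the interval
$$
I_j=\bigl(\liminf_{n\to\infty} e^j_n,\ \limsup_{n\to\infty} e_n^j\bigr)
$$
has length at least $\eta-\epsilon_{k_j}$. The endpoints of the $I_j$ are bounded, so along a subsequence all the $I_j$ contain a common non-empty open interval. By Lemma \ref{countable} we can choose a number $c\notin\me(\ms)$ in it.

For each $j$ the sequence $(e_n^j)_n$ lies infinitely often on each side of $c$, so $e_n^j\le c<e_{n+1}^j$ for some $n$. After a translation in time, we may take $n=0$. Then (\ref{energy}) gives
$$
D_0^j+(c-e_0^j)\le\epsilon_{k_j}\to0,
$$
and both terms on the left are non-negative. By Lemma \ref{compact}$(iii)$, a subsequence of $w_j(0)$ converges in $C^1(\clo)$ to some $\wb\in\ms$. But then $\me(\wb)=\lim e_0^j=c$, contrary to the choice of $c$. \qed

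\section{Long-time behaviour (2) : convexity and convergence}

We measure the distance between two solutions $(u,v)$ and $(\uh,\vh)$ of the same problem $(P_k)$ by
$$
q(t)=\bigl\|\,|\uh(t)-u(t)|+|\vh(t)-v(t)|\,\bigr\| ,
$$
and we write $\wh=\uh-\vh$. The following lemma is the heart of the proof.

\begin{lemma}\label{convex}
Suppose that every element of $\ms$ is non-degenerate. Then there is $\delta>0$ with the following property. If $k\ge1/\delta$ and two admissible solutions of $(P_k)$ satisfy
\begin{equation}\label{close}
\int_0^2\bigl(\|w_t\|^2+\|\wh-w\|^2\bigr)\,dt\le\delta,
\end{equation}
then
\begin{equation}\label{three}
(2+\delta)\,q(1)\le q(0)+q(2).
\end{equation}
\end{lemma}

\pf Suppose that there is a counterexample for each $\delta=1/j$, $j\in\N$. We suppress the index $j$, take all limits as $j\to\infty$, and pass to subsequences freely. By Lemma \ref{compact}$(iii)$ and (\ref{close}), $w$ and $\wh$ converge in $L^2(Q_2)$ to the same $\wb\in\ms$. Then (\ref{min}) and Lemma \ref{compact}$(i)$ give
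\begin{equation}\label{limits}
u,\uh\to\wb^{\,+}\quad\mbox{and}\quad v,\vh\to\wb^{\,-}\qquad\mbox{in $L^2(Q_2)$ and almost everywhere.}
\end{equation}
The open sets $Q^\pm=\{x\in\Omega:\pm\wb(x)>0\}\times(0,2)$ cover $Q_2$ up to a null set, by {\bf (F3)}.

Since (\ref{three}) fails, $q(1)>0$. Put
$$
a=\frac{\uh-u}{q(1)},\qquad b=\frac{v-\vh}{q(1)},\qquad\rho=|a|+|b| .
$$
These functions are continuous on $\overline{Q}_2$ and vanish on $\partial\Omega\times[0,2]$, and
\begin{equation}\label{normal}
\|\rho(1)\|=1,\qquad\|\rho(0)\|+\|\rho(2)\|<2+1/j .
\end{equation}
Because $\uh\vh-uv=q(1)(\vh a-ub)$, we have
\begin{equation}\label{ab}
a_t-\Delta a=\beta a-k(\vh a-ub),\qquad b_t-\Delta b=\gamma b+k(\vh a-ub),
\end{equation}
where $\beta=\int_0^1f'(u+s(\uh-u))\,ds$ and $\gamma=\int_0^1g'(v+s(\vh-v))\,ds$. Note that $|\beta|,|\gamma|\le L$ and that, by (\ref{limits}),
\begin{equation}\label{coeff}
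\beta\to h'(\wb)\ \mbox{ a.e. in } Q^+,\qquad\gamma\to h'(\wb)\ \mbox{ a.e. in } Q^- .
\end{equation}

\noindent{\em Step 1: bounds independent of $k$.} Since $u,\vh\ge0$, Kato's inequality applied to (\ref{ab}) gives
\begin{equation}\label{kato}
(\partial_t-\Delta-L)|a|\le-k\bigl(\vh|a|-u|b|\bigr),\qquad
(\partial_t-\Delta-L)|b|\le k\bigl(\vh|a|-u|b|\bigr).
\end{equation}
Adding these, we get $(\partial_t-\Delta-L)\rho\le0$. By the maximum principle,
\begin{equation}\label{heat}
0\le\rho(t)\le e^{L(t-s)}e^{(t-s)\Delta}\rho(s)\qquad(0\le s<t\le2),
\end{equation}
where $e^{t\Delta}$ is the Dirichlet heat semigroup. This semigroup is a contraction on $L^2(\Omega)$, and it maps $L^2(\Omega)$ to $L^\infty(\Omega)$ with norm at most $t^{-N/4}$. So there is $C$, independent of $j$, such that
\begin{equation}\label{bounds}
\|\rho(t)\|\le C,\qquad\|\rho(t)\|_{L^\infty}\le Ct^{-N/4}\qquad(0<t\le2).
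\end{equation}

\noindent{\em Step 2: one component vanishes on each of $Q^\pm$.} Test the first inequality in (\ref{kato}) with $0\le\phi\in C_c^\infty(Q^-)$ and divide by $k$. This gives
$$
\iint\vh|a|\phi\le\iint u|b|\phi+\frac1k\iint|a|\,(\phi_t+\Delta\phi+L\phi).
$$
On the support of $\phi$, the functions $a$ and $b$ are uniformly bounded by (\ref{bounds}), while $u\to0$ and $\vh\to|\wb|$ in $L^2$. Hence $\iint|\wb|\,|a|\,\phi\to0$, and so $a\to0$ in $L^1_{\rm loc}(Q^-)$. In the same way, the second inequality in (\ref{kato}) gives $b\to0$ in $L^1_{\rm loc}(Q^+)$. Along a subsequence, both limits hold almost everywhere.

Now set
$$
z=a+b,\qquad r=\bigl(\beta-h'(\wb)\bigr)a+\bigl(\gamma-h'(\wb)\bigr)b .
$$
At almost every point of $Q_2$, each of the two products in $r$ has one bounded factor and one factor tending to zero, by (\ref{coeff}), (\ref{bounds}) and the limits just proved. Also $0\le\rho-|z|\le2\min\{|a|,|b|\}$. Thus $r\to0$ and $\rho-|z|\to0$ almost everywhere in $Q_2$. Since $|r|\le2L\rho$, the bounds (\ref{bounds}) allow us to apply bounded convergence, first in $x$ and then in $t$. We obtain
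\begin{equation}\label{small}
\|\rho(t)\|-\|z(t)\|\to0\ \mbox{ for a.e. } t\in(0,2),\qquad\int_0^2\|r(t)\|\,dt\to0 .
\end{equation}

\noindent{\em Step 3: the limit equation.} Let $A=\Delta+h'(\wb)$, with Dirichlet conditions. Adding the equations (\ref{ab}) gives $z_t=Az+r$, so
$$
z(t)=e^{tA}z(0)+\int_0^te^{(t-s)A}r(s)\,ds .
$$
By (\ref{normal}) we may assume that $z(0)\rightharpoonup\zeta$ weakly in $L^2(\Omega)$. Since $e^{tA}$ is compact for $t>0$, it follows from (\ref{small}) that $z(t)\to e^{tA}\zeta$ strongly for $0<t\le2$. As $|z|\le\rho$, (\ref{normal}) then yields
$$
\|\zeta+e^{2A}\zeta\|\le2 .
$$
On the other hand, (\ref{heat}) and (\ref{small}) show that for almost every $t\in(0,1)$,
$$
1=\|\rho(1)\|\le e^{L(1-t)}\|\rho(t)\|\to e^{L(1-t)}\|e^{tA}\zeta\| .
$$
Letting $t\uparrow1$, we find that $\|e^A\zeta\|\ge1$, and in particular $\zeta\ne0$. Since $e^A$ is self-adjoint,
$$
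\|\zeta-e^{2A}\zeta\|^2=\|\zeta+e^{2A}\zeta\|^2-4\|e^A\zeta\|^2\le0 .
$$
Hence $e^{2A}\zeta=\zeta$, and expanding $\zeta$ in eigenfunctions of $A$ gives $A\zeta=0$. This contradicts the non-degeneracy of $\wb$. \qed

We can now prove the theorem of \cite{CDH}.

\begin{theorem}\label{main}
Assume {\bf (a)}, {\bf (b1)} and {\bf (b2)}, and suppose that every solution of (\ref{introlimit}) is non-degenerate. Then there are $k_0$ and $\omega>0$ such that the following holds for every $k\ge k_0$ and every solution $(u,v)$ of $(P_k)$, whatever its initial data. There is a non-negative stationary solution $(\tilde u,\tilde v)$ of $(P_k)$ such that
$$
u(t)\to\tilde u\quad\mbox{and}\quad v(t)\to\tilde v\qquad\mbox{as } t\to\infty,
$$
in $\wtp$ and in $C^{1,\lambda'}(\clo)$ for every $\lambda'\in(0,\lambda)$. Moreover,
$\|u(t)-\tilde u\|+\|v(t)-\tilde v\|\le Ce^{-\omega t}$,
where $C$ may depend on the solution.
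\end{theorem}

\pf Take $\delta$ from Lemma \ref{convex}, take $k_1$ from Theorem \ref{slow} with $\eta=\delta/6$, and let $k\ge k_0:=\max\{k_1,1/\delta\}$. After a translation in time, $(u,v)$ is admissible and $\int_n^{n+1}\|w_t\|^2dt\le\delta/6$ for every integer $n\ge0$.

Fix $\tau\in[0,1]$, and let $(\uh,\vh)(t)=(u,v)(t+\tau)$. For $t\ge0$,
$$
\|\wh(t)-w(t)\|^2\le\int_t^{t+1}\|w_t(s)\|^2\,ds\le\delta/3 .
$$
So (\ref{close}) holds on every interval $[n,n+2]$, and Lemma \ref{convex} gives
$$
(2+\delta)\,q(n+1)\le q(n)+q(n+2)\qquad(n=0,1,2,\dots).
$$
In particular the sequence $q(n)$ is convex. It is also bounded by $2M|\Omega|^{1/2}$, so it is non-increasing. Using $q(n+2)\le q(n+1)$ in the last inequality gives $(1+\delta)q(n+1)\le q(n)$. Therefore
$$
\bigl\|\,|u(n+\tau)-u(n)|+|v(n+\tau)-v(n)|\,\bigr\|\le2M|\Omega|^{1/2}(1+\delta)^{-n}
$$
for all $n\ge0$ and all $\tau\in[0,1]$. Summing a geometric series, we see that $(u,v)(t)$ converges in $L^2(\Omega)\times L^2(\Omega)$ to a non-negative pair $(\tilde u,\tilde v)$, at the stated rate with $\omega=\log(1+\delta)$.

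It remains to improve the norm and to identify the limit. With $k$ now fixed, apply {\bf (F1)} to $u-\psi_1^k$, to $v-\psi_2^k$ and to their forward translates. The first estimate shows that $u$ and $v$, and hence the reaction terms, are uniformly H\"older continuous for $t\ge0$. The second then bounds $u(t)-\psi_1^k$ and $v(t)-\psi_2^k$ in $C^{2,\sigma}(\clo)$ for $t\ge1$. By the Arzel\`a--Ascoli theorem these functions converge in $C^2(\clo)$. Since $\psi_i^k\in\wtp$, this gives the convergence asserted. Finally, $u_t$ converges uniformly to $\Delta\tilde u+f(\tilde u)-k\tilde u\tilde v$, and this limit must vanish because $u$ is bounded. The same holds for $v_t$, so $(\tilde u,\tilde v)$ is a stationary solution of $(P_k)$. \qed

\section{On the local uniqueness of stationary solutions for large $k$}

Lemma \ref{convex} also shows that stationary solutions stay apart as $k\to\infty$.

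\begin{theorem}\label{unique}
Under the hypotheses of Theorem \ref{main}, let $\delta$ be as in Lemma \ref{convex} and let $k\ge1/\delta$. If two non-negative stationary solutions of $(P_k)$ satisfy $\|\wh-w\|^2\le\delta/2$, then they coincide.
\end{theorem}

\pf Both solutions are unchanged by translation in time, so they are admissible, and (\ref{close}) holds. Since $q$ is constant, (\ref{three}) forces $q=0$. \qed

\noindent{\bf Remarks.} {\em (i)} Under our hypotheses, Theorem \ref{unique} gives the uniqueness part of \cite[Thm 5.3]{CDH} without any use of the fixed point index. The existence of a stationary solution near each element of $\ms$, and the genericity of the non-degeneracy condition, are separate results of \cite[Sections 5 and 6]{CDH}. We neither use nor reprove them.

\smallskip
\noindent{\em (ii)} The condition $\alpha m_1-m_2\not\equiv0$ on $\partial\Omega$ was used only to ensure that $0\notin\ms$, so that {\bf (F3)} applies. The conclusion of Theorem \ref{slow} holds whenever $\me(\ms)$ has empty interior.

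\end{document}
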